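# Divergence sets and unconditionality of vector-valued spline sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passenbrunner proved that almost everywhere convergence of martingale spline sequences characterizes the Radon–Nikodým property (RNP) exactly when the knots accumulate on a set of positive measure. We strengthen this theorem by determining all possible divergence sets, for every Banach space, spline order and interval filtration. We also solve the open problem stated in his paper: spline differences with arbitrary knots are unconditional in $L^p_X$ for every UMD space $X$. Finally, we determine exactly which filtrations characterize UMD in this way.

## 1. Introduction

Fix an integer $k\ge1$. An *interval filtration* is an increasing sequence $(\mathcal F_n)_{n\ge0}$ of σ-algebras on $[0,1]$, each generated by a finite partition into intervals of positive length. Without loss of generality $\mathcal F_0$ is trivial. The endpoints of atoms are the *knots*, and $V$ is the set of their accumulation points.

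Let $S_n$ be the space of $C^{k-2}$ functions that are polynomials of degree $<k$ on each atom of $\mathcal F_n$ (step functions if $k=1$). Let $P_n$ be the orthogonal projection onto $S_n$, extended to $L^1_X$ for a real Banach space $X$, and put $\Delta_n=P_n-P_{n-1}$.

A *martingale spline sequence* is a sequence with $f_n=P_nf_{n+1}$. Its terms are splines, so they are defined at every point. Its *divergence set* is the set of $t$ for which $(f_n(t))$ does not converge in norm.

### Previous results

Müller and Passenbrunner [MP] proved that $L^1_X$-bounded martingale spline sequences converge a.e. if $X$ has the RNP, and for every $X$ if $|V|=0$. The main theorem of [P2] is that this convergence property characterizes the RNP if and only if $|V|>0$. For $X$ without the RNP, [P2] constructs a sequence in the unit ball with
$$\|f_{m_j}-f_{m_{j-1}}\|\ge\delta(X)\quad\text{on sets }E_j\subset V,\qquad |E_j|\ge(1-2^{-j}\eta)|V|.$$
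The RNP characterization was extended to tensor splines in [P3]. In the scalar case, Karagulyan [K] described the divergence sets of operator sequences with a localization property, in the spirit of Zahorski's theorem [Z].

The second question concerns the inequality, for $1<p<\infty$,
$$\Big\|\sum_{n=1}^N\theta_n\Delta_nf\Big\|_{L^p_X}\le\beta\|f\|_{L^p_X}\qquad(N\ge1,\ \theta_n=\pm1,\ f\in L^p_X).\tag{1.1}$$
For scalar functions and arbitrary knots it is due to Gevorkyan and Kamont [GK] for $k=2$ and to Passenbrunner [P1] for all $k$. For UMD spaces, Kamont and Müller [KM] proved it for $k=2$ and quasi-dyadic, weakly regular knots. The general UMD case is stated as open in [MP] and [P2], and I know of no later solution.

### New results

Let $W$ be the set of points that lie in no nondegenerate interval on which every member of $\bigcup_nS_n$ is a polynomial. For $k\ge2$, these are the points at which knots accumulate from each side available in $[0,1]$. For $k=1$, they are the points whose atoms shrink to a point. The set $W$ is a $G_\delta$ subset of $V$, and $V\setminus W$ is countable.

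**Theorem A.** *Let $X\neq\{0\}$ and $E\subset[0,1]$. The following are equivalent.*

*(a) $E$ is the divergence set of an $L^1_X$-bounded martingale spline sequence.*

*(b) $E$ is the divergence set of an $L^\infty_X$-bounded martingale spline sequence.*

*(c) $E$ is a $G_{\delta\sigma}$ subset of $W$, and $|E|=0$ if $X$ has the RNP.*

*Moreover, suppose that $X$ fails the RNP and $K_1,K_2,\ldots\subset W$ are compact. Then there are a martingale spline sequence with $\sup_n\|f_n\|_\infty\le C_k$ and integers $m_0<m_1<\cdots$ such that*
$$\|f_{m_j}(t)-f_{m_{j-1}}(t)\|\ge\tfrac15\qquad\text{for all }t\in K_j,\ j\geq 1.$$

Since $|W|=|V|$, this contains both results of [P2] quoted above. The separation constant is now independent of $X$. For dense knots one may take $K_j=[0,1]$, so there is no exceptional set.

**Theorem B.** *If $X$ is UMD and $1<p<\infty$, then (1.1) holds for every interval filtration, with $\beta$ depending only on $k$, $p$ and $X$.*

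Call an atom of $\mathcal F_n$, $n\geq1$, *small* if it is at most half as long as the atom of $\mathcal F_{n-1}$ containing it. Put
$$\Lambda=\sup_{I\text{ interval}}\ \frac1{|I|}\sum_{A\subset I,\ A\text{ small}}|A|.$$

**Theorem C.** *Fix an interval filtration, $k\ge1$ and $1<p<\infty$. If $\Lambda<\infty$, then (1.1) holds, with some $\beta$, for every Banach space. If $\Lambda=\infty$, then it holds for $X$ if and only if $X$ is UMD.*

The condition $\Lambda=\infty$ is strictly weaker than $|V|>0$. Indeed, if $\Lambda<\infty$, almost every point lies in only finitely many small atoms. An atom has at most one child that is not small, so these points lie in countably many intersections of chains of atoms. Each such intersection meets $V$ in at most two points, so $|V|=0$. On the other hand, refining $[2^{-j},2^{1-j}]$ dyadically $j$ times, for each $j$, gives $\Lambda=\infty$ and $V=\{0\}$.

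## 2. Preliminaries

Write a finite set of knots as
$$0=t_1=\dots=t_k<t_{k+1}<\dots<t_d<t_{d+1}=\dots=t_{d+k}=1.$$
The B-splines $N_1,\dots,N_d$ are nonnegative, sum to $1$, and have supports $[t_i,t_{i+k}]$. The sums $\sum_{j\ge i}N_j$ are nondecreasing. Hence $N_i$ is a difference of two nondecreasing $[0,1]$-valued functions, and its extension by zero to $\mathbb R$ has variation at most $4$.

Let $(a_{ij})$ be the inverse of the Gram matrix of the B-splines, and let $H_{ij}$ be the convex hull of $\operatorname{supp}N_i\cup\operatorname{supp}N_j$. Using Shadrin's theorem [S], Passenbrunner and Shadrin [PS] proved
$$|a_{ij}|\le Cq^{|i-j|}/|H_{ij}|,\tag{2.1}$$
where $C$ and $q\in(0,1)$ depend only on $k$.

The kernel of $P_n$ is $\Phi_n(t,s)=\sum_{i,j}a_{ij}N_i(t)N_j(s)$. If $N_i(t)\ne0$, then $t\in H_{ij}$. Therefore
$$\|P_ng(t)\|\le C\,\mathcal Mg(t),\qquad \mathcal Mg(t)=\sup_{I\ni t}\frac1{|I|}\int_I\|g\|.\tag{2.2}$$

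Put $[g]=\sup_J\|\int_Jg\|$, where $J$ ranges over intervals. The layer-cake formula gives $\|\int gN_j\|\le2[g]$. Let $\mu_n$ be the least length of an atom of $\mathcal F_n$. If $g$ vanishes off an interval $I$, then (2.1) gives
$$\|P_ng(t)\|\le\frac{C\,[g]}{\max(\operatorname{dist}(t,I),\mu_n)}.\tag{2.3}$$

**Lemma 1.** *Let $t\in W$, and let $g$ be bounded and strongly measurable. If $t$ is a Lebesgue point of $g$, then $P_ng(t)\to g(t)$. If $g$ is continuous at $t$, then $P_ng(t')\to g(t)$ as $n\to\infty$ and $t'\to t$ in $W$, jointly.*

*Proof.* We may assume $g(t)=0$. By (2.2), the part of $g$ in $(t-\eta,t+\eta)$ makes a uniformly small contribution when $\eta$ is small.

Consider the remaining part. If $k\ge2$, the number of knots separating its support from $t'$ tends to infinity, so its contribution tends to $0$ by (2.1). If $k=1$, the atom containing $t'$ eventually lies in $(t-\eta,t+\eta)$. For $t'=t$ this is the definition of $W$. For other $t'$, note in addition that if $W$ accumulates at $t$ from one side, then so do the knots. ∎

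## 3. Proof of Theorem A

Clearly (b) implies (a).

### 3.1. Proof that (a) implies (c)

The $f_n$ are continuous off a countable set, so the Cauchy criterion shows that $E$ is $G_{\delta\sigma}$. If $X$ has the RNP, then $|E|=0$ by [MP].

Let $t\notin W$, and let $I\ni t$ be a nondegenerate interval on which all our splines are polynomials. For $\lambda\in(L^\infty)^*$ put $h_n(s)=\lambda(\Phi_n(s,\cdot))$. Since $\int h_ng=\lambda(P_ng)$, this is an $L^1$-bounded scalar martingale spline sequence. It converges a.e. by [MP]. On $I$ it consists of polynomials of bounded degree, so it converges at $t$.

Thus $(\Phi_n(t,\cdot))$ is weakly Cauchy in $L^\infty$. Represent $L^\infty$ as a space $C(\Omega)$. There the sequence is bounded and pointwise convergent, hence Cauchy in $L^1(\mu)$ for every positive $\mu\in(L^\infty)^*$. Let $\mu$ be a weak* cluster point of the functions $\|f_l(\cdot)\|$. Since $f_n=P_nf_l$ for $l\ge n$,
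$$\|f_n(t)-f_{n'}(t)\|\le\mu\big(|\Phi_n(t,\cdot)-\Phi_{n'}(t,\cdot)|\big)\longrightarrow0.$$
Hence $E\subset W$.

### 3.2. Large perturbations with small integrals

Write $u_B=1_B/|B|$. The next lemma is a quantitative form of the classical exhaustion argument for non-dentability; see [DU] for background.

**Lemma 2.** *If $X$ fails the RNP, its unit ball contains a nonempty convex set $D$ with the following properties. For compact $\Gamma\subset X$ put $D_\Gamma=\{x\in D:\operatorname{dist}(x,\Gamma)\ge0.9\}$. Then $D\subset\overline{\operatorname{conv}}\,D_\Gamma$, and any two points of $D_\Gamma$ are joined by a path in $D$ at distance at least $1/4$ from $\Gamma$.*

*Proof.* The operators $L^1[0,1]\to X$ represented by functions in $L^\infty_X$ form a closed subspace, which is proper because $X$ fails the RNP [DU]. By Riesz's lemma, some operator $T$ of norm $1$ has distance greater than $0.95$ from this subspace.

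All subsets of $[0,1]$ in this proof have positive measure. There is a set $A$ such that, for all $B\subset A$ and $x\in X$, some $B'\subset B$ satisfies $\|Tu_{B'}-x\|>0.95$. Otherwise, exhaustion would give a bounded, countably valued function representing an operator within $0.95$ of $T$. Put $D=\operatorname{conv}\{Tu_B:B\subset A\}$.

Given $B\subset A$ and $x$, choose $B'$ as above and a norming functional $x^*$ for $Tu_{B'}-x$. The set $B'\cap\{T^*x^*>x^*(x)+0.95\}$ has positive measure, and every subset $B''$ of it satisfies $\|Tu_{B''}-x\|>0.95$. Repeating this for the points of a finite $0.05$-net of $\Gamma$, we find $B''\subset B$ with $Tu_{B''}\in D_\Gamma$. Exhausting $B$ by such sets gives $Tu_B\in\overline{\operatorname{conv}}\,D_\Gamma$.

Now let $x,x'\in D_\Gamma$. Choose $z\in D_{\Gamma'}$, where
$$\Gamma'=\{(\gamma-(1-s)y)/s:\ \gamma\in\Gamma,\ y\in\{x,x'\},\ 0.3\le s\le1\}.$$
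For $y\in\{x,x'\}$, the distance from $(1-s)y+sz$ to $\Gamma$ is at least $0.9s\ge0.27$ if $s\ge0.3$. It is at least $0.9-2s\ge0.3$ if $s\le0.3$. So the polygonal path through $x,z,x'$ works. ∎

Fix a $G_\delta$ set $E\subset W$. Open sets are taken relative to $[0,1]$. We define *admissible* functions on an open set $G\supset E$ in two cases.

* **Case I: $X$ fails the RNP.** The admissible functions are the continuous maps $G\to D$.
* **Case II: $|E|=0$.** Fix a unit vector $x$. The admissible functions are those of the form $vx$, where $v:G\to[-1,1]$ is approximately continuous, is continuous at each point of $E$, and has $|v|=1$ on $E$.

In both cases every point of $G$ is a Lebesgue point of an admissible function.

**Lemma 3.** *Write $G$ as a union of nonoverlapping compact intervals $I$, locally finite in $G$, and let $\varepsilon_I>0$. For every admissible $F$ there is an admissible $F'$ with $\|F'-F\|\ge1/4$ on $E$ and $[(F'-F)1_I]\le\varepsilon_I$ for all $I$.*

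*Proof.* Case I. For each endpoint $e$ choose a vector $x_e$ lying in $D_{F(I)}$ for the one or two intervals $I$ containing $e$.

Fix $I$ and let $\Gamma=F(I)$. Divide $I$ into short pieces. On each piece approximate $F$ by a convex combination of points of $D_\Gamma$, and subdivide the piece according to the weights. This gives a step function $H:I\to D_\Gamma$ with $[(H-F)1_I]<\varepsilon_I/2$.

Using the paths of Lemma 2, change $H$ on a set of measure less than $\varepsilon_I/4$ so that it becomes continuous and takes the values $x_e$ at the endpoints. These functions together form $F'$.

Case II. By Zahorski's lemma [B, Ch. II, Theorem 6.5], the null $G_\delta$ set $E$ is the zero set of an approximately continuous, upper semicontinuous function $z:[0,1]\to[0,1]$. In particular, $z$ is continuous at each point of $E$. Choose a continuous $\lambda:G\to[1,\infty)$ so large that $w=(1-z)^\lambda$ satisfies $\int_Iw\le\varepsilon_I/2$ for all $I$. Take $F'=(1-2w)F$. ∎

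### 3.3. The construction

**Proposition 4.** *In either case, let $K_1\subset K_2\subset\cdots$ be compact, possibly empty, subsets of $E$. There is a martingale spline sequence, bounded by $C_k$, which converges off $E$ and satisfies*
$$\limsup_{n,n'\to\infty}\|f_n(t)-f_{n'}(t)\|\ge1/5\qquad(t\in E).$$
*Moreover, $\|f_{m_j}-f_{m_{j-1}}\|\ge1/5$ on $K_j$ for some $m_0<m_1<\cdots$.*

*Proof.* Write $E=\bigcap_{j\ge1}U_j$ with $U_j$ open, and put $\varepsilon=1/80$. We construct decreasing open sets $G_j\supset E$ and functions $F_j$ on $[0,1]$, bounded by $1$ and admissible on $G_j$. Start with $G_0=[0,1]$ and a constant admissible $F_0$.

Suppose $F_j$ is given. By Lemma 1, each $t\in E$ has an open neighbourhood $O_t$ such that
$$\|P_nF_j-F_j\|\le\varepsilon\tag{3.1}$$
holds throughout $O_t\cap E$ for all large $n$. Choose $m_j$, larger than its predecessors, such that (3.1) holds on $K_{j+1}$ for $n=m_j$. For $t\in E$, let $n_j(t)$ be the least $n\ge m_j$ for which (3.1) holds at $t$. Put
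$$G_{j+1}=G_j\cap U_{j+1}\cap\bigcup_{t\in E}O_t.$$
The functions $n_0,\dots,n_j$ are bounded on the intersection of $E$ with any compact subset of $G_{j+1}$.

Decompose $G_{j+1}$ into intervals $I_1,I_2,\dots$ and apply Lemma 3 to $F_j$. This defines $F_{j+1}$ on $G_{j+1}$. Elsewhere put $F_{j+1}=F_j$. Let $g_j=F_{j+1}-F_j$. We choose the numbers $\varepsilon_{I_l}$ so small that
$$\|P_n(g_j1_{I_l})(t)\|\le2^{-l-j-1}\varepsilon\tag{3.2}$$
in each of the following situations:

1. $t\notin G_{j+1}$;
2. $n\le j$;
3. $t\in E$ and $n\le\max_{i\le j}n_i(t)$.

To see that this is possible, take a compact neighbourhood of $I_l$ in $G_{j+1}$. For $t$ outside it, $\operatorname{dist}(t,I_l)$ is bounded below. For $t$ inside it, only a bounded set of $n$ is concerned. So (2.3) applies in both cases.

For every $t\in W$ the sequence $(P_ng_j(t))_n$ converges. If $t\in G_{j+1}$, this is Lemma 1. Otherwise, apply Lemma 1 to each $g_j1_{I_l}$ and sum using (3.2).

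By situation 2, the series
$$f_n=\lim_jP_nF_j=F_0+\sum_{j\geq0}P_ng_j$$
converges uniformly for each $n$. It defines a martingale spline sequence, which is bounded by $C_k$ by (2.2).

If $t\in W\setminus E$, situation 1 applies for all large $j$. The series then converges uniformly in $n$, so $(f_n(t))$ converges. If $t\notin W$, convergence was proved in §3.1.

If $t\in E$, then (3.1) and situation 3 give $\|f_{n_j(t)}(t)-F_j(t)\|\le2\varepsilon$. Hence
$$\|f_{n_j(t)}(t)-f_{n_{j-1}(t)}(t)\|\ge\tfrac14-4\varepsilon=\tfrac15.$$
Finally, $n_j(t)\ge m_j\to\infty$, and on $K_j$ we have $n_{j-1}=m_{j-1}$ and $n_j=m_j$. ∎

Taking $E=W$, and replacing $K_j$ by $K_1\cup\dots\cup K_j$, proves the last assertion of Theorem A.

To prove that (c) implies (b), write $E=\bigcup_{r\ge0}E_r$ with each $E_r$ a $G_\delta$ set. Let $(f_n^{(r)})$ be given by Proposition 4 for $E_r$. Following Zahorski, put $f_n=\sum_r\lambda^rf_n^{(r)}$, where $0<\lambda<1$ and $2C_k\lambda/(1-\lambda)<1/5$. This sequence converges off $E$. If $r$ is least with $t\in E_r$, the oscillation of $(f_n(t))$ is at least
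$$\lambda^r\Big(\frac15-\frac{2C_k\lambda}{1-\lambda}\Big)>0.$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

We split each orthonormal spline into two kinds of pieces. The first kind are Haar functions of a randomly thinned knot sequence. The second are mean-zero functions of bounded variation that live on a single scale. The scalar theorem of [P1] is not used.

### 4.1. Tools from UMD theory

Functions are extended by zero to $\mathbb R$, and $\langle f,\varphi\rangle=\int f\varphi$. For a finite family $(g_\nu)$ and independent random signs $\epsilon_\nu$, put
$$\mathcal R_p(g_\nu)=\Big(\mathbb E\Big\|\sum_\nu\epsilon_\nu g_\nu\Big\|_{L^p_X}^p\Big)^{1/p}.$$
By the contraction principle, this does not increase when the $g_\nu$ are multiplied by real functions bounded by $1$.

In this section $X$ is UMD, and constants depend only on $k,p,X$. We use the following known facts.

* The dual $X^*$ is UMD, and $L^p_X$ has some type $s>1$ [HNVW].
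* *Bourgain's version of Stein's inequality* [HNVW]: $\mathcal R_p(\mathsf E_\nu g_\nu)\le C\mathcal R_p(g_\nu)$ for conditional expectations $\mathsf E_\nu$ taken from one filtration.
* *Figiel's theorem* [F], see also [L]: let $h_R$ be the $\pm1$-valued Haar function of a dyadic interval $R$. For $l\in\mathbb Z$, the shift $T_lh_R=h_{R+l|R|}$ has norm at most $C\log(2+|l|)$ on $L^p_X(\mathbb R)$.
* *The one-third trick:* every bounded interval $I$ lies in an interval $Q$ with $2|I|\le|Q|<4|I|$ from one of the three dyadic grids $\{2^{-j}([0,1)+l+(-1)^j\alpha)\}$, $\alpha\in\{0,\frac13,\frac23\}$.

Finitely many generations of any of these grids form a translate of the standard ones, so Figiel's theorem applies to each grid.

We record two consequences. First, if $J'_\nu$ is the left or right half of an interval $J_\nu$, then
$$\mathcal R_p(x_\nu1_{J_\nu})\le C\,\mathcal R_p(x_\nu1_{J'_\nu}).\tag{4.1}$$
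Indeed, enclose $J_\nu$ in $Q_\nu$ by the one-third trick. The average of $1_{J'_\nu}$ over $Q_\nu$ is at least $1/8$. Now use contraction and Stein's inequality in each grid.

Second, put $f_R=|R|^{-1}\langle f,h_R\rangle$. For any finite set of intervals $R$ in one grid and any integer $L\ge1$, the concentric dilates satisfy the change-of-aperture estimate
$$\mathcal R_p(f_R1_{(2L+1)R})\le CL^{1/s}\log(2+L)\|f\|_p.\tag{4.2}$$
Indeed, for any signs $\epsilon'_l$ we have $1_{(2L+1)R}=|\sum_{|l|\le L}\epsilon'_lT_lh_R|$. So the left side of (4.2) equals
$$\Big(\mathbb E_\epsilon\Big\|\sum_{|l|\le L}\epsilon'_lT_l\sum_R\epsilon_Rf_Rh_R\Big\|_p^p\Big)^{1/p}.$$
Average over $\epsilon'$, and use type $s$, Figiel's theorem and the unconditionality of the Haar system.

### 4.2. Decomposition of orthonormal splines

List the interior knots as $\tau_1,\tau_2,\dots$, stage by stage, in any order within a stage. Let $\mathcal N_n$ be the set of indices added at stage $n$. Let $\varphi_\nu$ be the $L^2$-normalized spline with interior knots $\tau_1,\dots,\tau_\nu$ that is orthogonal to all splines with interior knots $\tau_1,\dots,\tau_{\nu-1}$. Then
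$$\Delta_nf=\sum_{\nu\in\mathcal N_n}\langle f,\varphi_\nu\rangle\varphi_\nu.$$

Fix $\nu$, and use the notation of Section 2 for the knots $\tau_1,\dots,\tau_\nu$. Write $\tau=\tau_\nu=t_i$. Let $r=r_\nu$ be the $k$-th smallest of the numbers $|t_j-\tau|$, $j\ne i$, counted with multiplicity. The interval
$$J_\nu=(\tau-r,\tau+r)\subset(0,1)$$
contains fewer than $k$ earlier knots. It plays the role of the characteristic interval of [GK, P1].

For $1\le i+m\le d$, let $e_{\nu,m}$ be an endpoint of $\operatorname{supp}N_{i+m}$ farthest from $\tau$. Let $I_{\nu,m}$ be the open interval between $\tau$ and $e_{\nu,m}$, and let $\ell_{\nu,m}$ be its length. Then $\ell_{\nu,m}\ge r$, and $I_{\nu,m}$ contains fewer than $|m|+k$ earlier knots.

The next lemma is a variant of an estimate in [P1].

**Lemma 5.** *We have $\varphi_\nu=r_\nu^{1/2}\sum_mc_{\nu,m}\,\ell_{\nu,m}^{-1}N_{i+m}$ with $|c_{\nu,m}|\le C_kq^{|m|}$.*

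*Proof.* Put $\alpha_j=\langle\varphi_\nu,N_j\rangle$. By Boehm's knot insertion formula (see [P1, §3]), the B-splines before the insertion of $\tau$ are the $N_j$ with $j\notin[i-k,i]$, together with
$$\frac{\tau-t_j}{t_{j+k}-t_j}N_j+\frac{t_{j+k+1}-\tau}{t_{j+k+1}-t_{j+1}}N_{j+1},\qquad i-k\le j<i.$$
All of these are orthogonal to $\varphi_\nu$. In particular, $\alpha_j=0$ for $j\notin[i-k,i]$.

Choose $j_0$ so that $t_{j_0},\dots,t_{j_0+k}$ are $\tau$ and $k$ knots nearest to it. Then $|\alpha_{j_0}|\le\|N_{j_0}\|_2\le(2r)^{1/2}$. Both displayed coefficients lie in $[0,1]$.

* If $j\ge j_0$, then $t_{j+k+1}-\tau\ge r\ge\tau-t_{j+1}$. The second coefficient is at least $1/2$, so $|\alpha_{j+1}|\le2|\alpha_j|$.
* If $j<j_0$, then $\tau-t_j\ge r\ge t_{j+k}-\tau$. The first coefficient is at least $1/2$, so $|\alpha_j|\le2|\alpha_{j+1}|$.

Thus $|\alpha_j|\le2^k(2r)^{1/2}$ for all $j$. The coefficient of $N_{i+m}$ in $\varphi_\nu$ is $\sum_{j=i-k}^ia_{j,i+m}\alpha_j$. For these $j$ we have $H_{j,i+m}\supset I_{\nu,m}$, so (2.1) finishes the proof. ∎

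Put $I_\nu^-=[t_{i-k},\tau]$ and $I^+_\nu=[\tau,t_{i+k}]$. Both have length at least $r$. Let $\kappa_{\nu,m}=\ell_{\nu,m}^{-1}\int N_{i+m}\in[0,2]$, and define the mean-zero functions
$$\psi_{\nu,m}=\ell_{\nu,m}^{-1}N_{i+m}-\kappa_{\nu,m}u_{I_{\nu,m}},\qquad
\chi_{\nu,m}=\psi_{\nu,m}+\kappa_{\nu,m}\big(u_{I_{\nu,m}}-u_{I^+_\nu}\big).$$
Since $\int\varphi_\nu=0$, we have $\sum_mc_{\nu,m}\kappa_{\nu,m}=0$. Therefore
$$\varphi_\nu=r_\nu^{1/2}\sum_mc_{\nu,m}\chi_{\nu,m}.\tag{4.3}$$
Terms with $i+m\notin[1,d]$ are understood to be zero. In the rest of this section, $\nu$ ranges over an arbitrary finite set.

### 4.3. Random thinning

The sampling argument in the next proof is in the spirit of Clarkson and Shor [CS].

**Lemma 6.** *Let $M\ge1$. For each $\nu$ let $a_\nu,b_\nu\in\{0,1,\tau_1,\dots,\tau_{\nu-1}\}$ be such that $(a_\nu,b_\nu)$ contains $J_\nu$ and contains at most $M$ earlier knots. Put $x_\nu=\langle f,u_{[a_\nu,\tau_\nu]}-u_{[\tau_\nu,b_\nu]}\rangle$. Then*
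$$\mathcal R_p(x_\nu1_{J_\nu})\le CM^3\|f\|_p.$$

*Proof.* Keep each interior knot independently with probability $1/(M+1)$, and always keep $0$ and $1$. For each outcome $\omega$, the kept knots among the first $\nu$ generate a σ-algebra. Let $(d_\nu^\omega)$ be the ordinary martingale differences of $f$ for this filtration. By the UMD property, $\mathcal R_p(d^\omega_\nu)\le C\|f\|_p$.

Let $\Omega_\nu$ be the event that $a_\nu,\tau_\nu,b_\nu$ are kept and that no earlier knot in $(a_\nu,b_\nu)$ is kept. Then $\mathbb P(\Omega_\nu)\ge e^{-1}(M+1)^{-3}$. On $\Omega_\nu$,
$$d_\nu^\omega=\Big(\frac{b_\nu-\tau_\nu}{b_\nu-a_\nu}1_{[a_\nu,\tau_\nu]}-\frac{\tau_\nu-a_\nu}{b_\nu-a_\nu}1_{[\tau_\nu,b_\nu]}\Big)x_\nu.$$
The scalar factor has modulus at least $1/2$ on the shorter of the two intervals. That interval contains a half $J'_\nu$ of $J_\nu$, which does not depend on $\omega$. By contraction,
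$$\mathcal R_p\big(1_{\Omega_\nu}(\omega)\,x_\nu1_{J'_\nu}\big)\le C\|f\|_p.$$
Averaging over $\omega$ gives $\mathcal R_p(\mathbb P(\Omega_\nu)x_\nu1_{J'_\nu})\le C\|f\|_p$. Contraction and (4.1) complete the proof. ∎

### 4.4. The single-scale pieces

**Lemma 7.** *For each $m$, we have $\mathcal R_p(\langle f,\psi_{\nu,m}\rangle1_{J_\nu})\le C(1+|m|)\|f\|_p$.*

*Proof.* Drop the index $m$ and put $M=|m|+k$. The function $\psi_\nu$ has mean zero and variation at most $8/\ell_\nu$. It is supported in $[\tau_\nu-\ell_\nu,\tau_\nu+\ell_\nu]$, which contains $J_\nu$. Enclose this interval in a dyadic $Q_\nu$ with $4\ell_\nu\le|Q_\nu|<8\ell_\nu$.

After splitting the indices into six classes, we may assume that all $Q_\nu$ lie in one grid and that all $e_\nu$ lie on the same side of $\tau_\nu$. The two sides are symmetric, so suppose $e_\nu<\tau_\nu$. Let $J'_\nu=(\tau_\nu,\tau_\nu+r_\nu)$ be the half of $J_\nu$ on the opposite side. We claim that
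$$\#\{\nu:\ t\in J'_\nu,\ |Q_\nu|=\lambda\}\le6M\qquad\text{for all }t\text{ and }\lambda.\tag{4.4}$$

For each $\nu$ counted here, $(e_\nu,\tau_\nu)$ lies in $(t-\lambda/2,t)$ and is longer than $\lambda/8$. So it contains one of the three points $y=t-j\lambda/8$, $j=1,2,3$. Fix $y$, and let $\nu$ be the largest index associated with it. Every other associated index $\nu'$ satisfies
$$\tau_{\nu'}\in(y,t)\subset(e_\nu,\tau_\nu+r_\nu).$$
The last interval contains fewer than $M+k\le2M$ knots earlier than $\tau_\nu$. This proves (4.4).

Expanding $\psi_\nu$ in Haar functions gives
$$\langle f,\psi_\nu\rangle=\sum_{j\ge0}\ \sum_{R\subset Q_\nu,\ |R|=2^{-j}|Q_\nu|}\langle\psi_\nu,h_R\rangle f_R.$$
The number $|\langle\psi_\nu,h_R\rangle|$ is at most $|R|$ times the variation of $\psi_\nu$ inside $R$. Hence the inner sum is $64\cdot2^{-j}$ times an absolutely convex combination of the vectors $f_R$.

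By convexity in each $\nu$ separately, it suffices for fixed $j$ to estimate $\mathcal R_p(f_{R_\nu}1_{J'_\nu})$, where $R_\nu\subset Q_\nu$ is any dyadic interval of length $2^{-j}|Q_\nu|$. Fix $t$. By (4.4), any given $R$ occurs at most $6M$ times as $R_\nu$ with $t\in J'_\nu$. Whenever it occurs, $t\in Q_\nu\subset(2^{j+1}+1)R$. Split these indices into $6M$ groups without repetitions and apply contraction at the point $t$. Integrating in $t$ and using (4.2), we get
$$\mathcal R_p(f_{R_\nu}1_{J'_\nu})\le6M\,\mathcal R_p(f_R1_{(2^{j+1}+1)R})\le CM2^{j/s}(j+1)\|f\|_p.$$
Since $s>1$, the series $\sum_j2^{-j}2^{j/s}(j+1)$ converges. Now apply (4.1). ∎

### 4.5. Conclusion

If $I_{\nu,m}$ lies to the left of $\tau_\nu$, Lemma 6 applies directly to $u_{I_{\nu,m}}-u_{I^+_\nu}$. Otherwise it applies to both terms on the right of
$$u_{I_{\nu,m}}-u_{I^+_\nu}=(u_{I^-_\nu}-u_{I^+_\nu})-(u_{I^-_\nu}-u_{I_{\nu,m}}).$$
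In each case we may take $M=|m|+2k$. Together with Lemma 7, this gives
$$\mathcal R_p(\langle f,\chi_{\nu,m}\rangle1_{J_\nu})\le C(1+|m|)^3\|f\|_p.$$
The same estimate holds for $g\in L^{p'}_{X^*}$.

For $x_\nu\in X$ and $x_\nu^*\in X^*$, orthogonality of the random signs and Hölder's inequality give
$$\Big|\sum_\nu2r_\nu\,x^*_\nu(x_\nu)\Big|\le\mathcal R_p(x_\nu1_{J_\nu})\,\mathcal R_{p'}(x^*_\nu1_{J_\nu}).$$
Take $x_\nu=\theta_\nu\langle f,\chi_{\nu,m}\rangle$ with $|\theta_\nu|\le1$, and $x^*_\nu=\langle g,\chi_{\nu,m'}\rangle$. By duality,
$$\Big\|\sum_\nu\theta_\nu r_\nu\langle f,\chi_{\nu,m}\rangle\chi_{\nu,m'}\Big\|_p\le C(1+|m|)^3(1+|m'|)^3\|f\|_p.$$
Now use (4.3) and $|c_{\nu,m}c_{\nu,m'}|\le Cq^{|m|+|m'|}$, and sum over $m$ and $m'$. We obtain
$$\Big\|\sum_\nu\theta_\nu\langle f,\varphi_\nu\rangle\varphi_\nu\Big\|_p\le C\|f\|_p.$$
Taking $\theta_\nu$ constant on each $\mathcal N_n$ proves Theorem B. ∎

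The proof also gives a localization estimate. Let $\varphi_\nu^M$ be the part of (4.3) with $|m|\le M$. Summing only over $\max(|m|,|m'|)>M$, we get for scalar $f$
$$\Big\|\sum_\nu\theta_\nu\big(\langle f,\varphi_\nu\rangle\varphi_\nu-\langle f,\varphi^M_\nu\rangle\varphi^M_\nu\big)\Big\|_p\le\delta_M\|f\|_p,\tag{4.5}$$
where $\delta_M=\delta_M(k,p)\to0$ as $M\to\infty$.

The function $\varphi^M_\nu$ has mean zero. It is supported in a closed interval $Z_\nu$ containing at most $2(M+k)+1$ of the knots $0,1,\tau_1,\dots,\tau_\nu$. It is piecewise polynomial of degree $<k$, with breaks only at those knots.

## 5. Proof of Theorem C

### 5.1. The case $\Lambda<\infty$

Order the knots of each stage as follows. In every atom that is split, cut off its children from the two ends, leaving a largest child until last. Then $\tau_\nu$ is an endpoint of a small atom $A_\nu$ whose other endpoint is an earlier knot, and the $A_\nu$ are distinct. Here $0$ and $1$ count as inserted first. We claim that
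$$\sum_{J_\nu\subset I}r_\nu\le C_k(\Lambda+1)|I|\qquad\text{for every interval }I.\tag{5.1}$$

We may take $I$ closed. List its knots in order of insertion as $s_0,s_1,\dots$. For $j\ge1$, call a nearest earlier $s_i$ the parent of $s_j$, and let $\rho_j$ be their distance. If $s_j=\tau_\nu$ and $A_\nu\subset I$, then $\rho_j\le|A_\nu|$. Otherwise $s_j$ is a new leftmost or rightmost point, and $\rho_j$ is the increase in the diameter of the list. Hence $\sum_j\rho_j\le(\Lambda+1)|I|$.

Now link each $s_j$ to its previous sibling if it has one, and to its parent otherwise. This gives a binary tree whose links point to earlier knots and have total length at most $2\sum_j\rho_j$. If $\tau_\nu$ has depth at least $k$, then $r_\nu$ is at most the total length of the $k$ links above it. Each link is used in this way fewer than $2^k$ times. Fewer than $2^k$ vertices have depth less than $k$, and each contributes at most $|I|$ to (5.1). This proves (5.1).

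For measurable $h\ge0$ it follows that
$$\sum_\nu r_\nu\inf_{J_\nu}h\le C_k(\Lambda+1)\int h.$$
To see this, apply (5.1) to the components of $\bigcup\{J_\nu:\inf_{J_\nu}h>\lambda\}$ and integrate in $\lambda$.

By Lemma 5, $\|\langle f,\varphi_\nu\rangle\|\le Cr_\nu^{1/2}\inf_{J_\nu}\mathcal Mf$. So for any Banach space $X$, any $f\in L^p_X$ and any $g\in L^{p'}_{X^*}$,
$$\sum_\nu\|\langle f,\varphi_\nu\rangle\|\,\|\langle g,\varphi_\nu\rangle\|\le C(\Lambda+1)\int\mathcal Mf\,\mathcal Mg\le C_{k,p}(\Lambda+1)\|f\|_p\|g\|_{p'}.$$
This implies (1.1).

### 5.2. The case $\Lambda=\infty$

By Theorem B, it remains to deduce UMD from (1.1). By Maurey's theorem [HNVW], it suffices to consider Paley–Walsh differences
$$\xi_jv_j(\xi_1,\dots,\xi_{j-1}),\qquad1\le j\le L,$$
where the $\xi_j$ are independent signs and $v_j:\{\pm1\}^{j-1}\to X$. Fix these, together with $M\geq1$ and $\varepsilon>0$. We copy this martingale by a Gamlen–Gaudet type construction; compare [MS] for the Haar system.

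**Step 1: nested families of atoms.** For a small atom $I$, let $\mathcal C_g(I)$ be the $g$-th generation of small atoms inside $I$, with $\mathcal C_0(I)=\{I\}$. Lengths at least halve from one generation to the next.

For every $g\geq1$ there is an $I$ such that $\mathcal C_g(I)$ covers more than $(1-\varepsilon)|I|$. This is the Carleson–Garnett condensation lemma. If it failed, iteration would give $\sum_{A\subset I,\ A\text{ small}}|A|\le g|I|/\varepsilon$ for every small $I$. Passing to the maximal small atoms in an arbitrary interval would then give $\Lambda\le g/\varepsilon$.

Divide each atom $A$ into $2^k$ equal open *pieces*. Let $\rho_A$ be the product of the first $k$ Rademacher functions, rescaled to $A$. It is constant on each piece, takes the values $\pm1$, and annihilates polynomials of degree $<k$.

Put $K=4(M+k)+3$. Take a large integer $h$, and choose $I$ as above for $g=(L+1)Kh$. For each $0\le i<(L+1)K$, discard every member of $\mathcal C_{(i+1)h}(I)$ whose closure contains an endpoint of a piece of its ancestor in $\mathcal C_{ih}(I)$. Discard its descendants too. Each step loses measure at most $2(2^k+1)2^{-h}|I|$. We choose $h$ so that the total loss is less than $\varepsilon|I|$.

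Let $\mathcal G_{L+1}$ be a finite family of survivors in $\mathcal C_g(I)$ covering at least $(1-2\varepsilon)|I|$. For $0\le j\le L$, let $\mathcal G_j$ consist of their ancestors in $\mathcal C_{jKh}(I)$.

Each $A\in\mathcal G_{j+1}$ is an atom of some $\mathcal F_{n(A)}$ and lies in a piece $U(A)$ of a member of $\mathcal G_j$. Inside $U(A)$ there is a chain of $K$ atoms ending with $A$, each compactly contained in the interior of the previous one. Their endpoints are knots of $\mathcal F_{n(A)}$ lying in $U(A)$. Consequently:

(∗) *Any interval that meets $A$ and contains fewer than $K$ knots of $\mathcal F_{n(A)}$ lies in $U(A)$.*

**Step 2: the copy of the martingale.** For $1\le j\le L$ put $\sigma_j=\sum_{A\in\mathcal G_j}\rho_A$. Define $d_j=\sigma_jv_j(\sigma_1,\dots,\sigma_{j-1})$ on $\bigcup\mathcal G_j$, and $d_j=0$ elsewhere. Then $d_j$ is constant on $U(A)$ whenever $A\in\mathcal G_{j'}$ with $j'>j$.

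Each sign pattern of $(\sigma_1,\dots,\sigma_L)$ has measure at most $2^{-L}|I|$, and together the patterns cover at least $(1-2\varepsilon)|I|$. So for all signs $\theta_j$, as $\varepsilon\to0$,
$$|I|^{-1/p}\Big\|\sum_j\theta_jd_j\Big\|_p\longrightarrow\Big\|\sum_j\theta_j\xi_jv_j(\xi_1,\dots,\xi_{j-1})\Big\|_p.\tag{5.2}$$

From now on, constants may depend on $k,p,\beta$ and the fixed martingale, but not on $M$ or $\varepsilon$. Choose $n_*$ at least as large as every $n(A)$. Form the spline $\sum_id_j(y_i)N_i\in S_{n_*}\otimes X$, where $y_i\in\operatorname{supp}N_i$. By (∗), it vanishes off $I$ and equals $d_j$ on $\bigcup\mathcal G_{L+1}$. Since $P_{n_*}$ is bounded on $L^p_X$ by (2.2),
$$\|d_j-P_{n_*}d_j\|_p\le C(\varepsilon|I|)^{1/p}.\tag{5.3}$$
Also $P_0d_j=0$.

**Step 3: disjoint supports.** Put
$$w_{j,n}=\sum_{\nu\in\mathcal N_n}\langle d_j,\varphi^M_\nu\rangle\varphi_\nu^M.$$
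Each $d_j$ is a sum of at most $2^L$ fixed vectors multiplied by scalar functions bounded by $1_I$. So (4.5) gives, for all choices of signs,
$$\Big\|\sum_{n=1}^{n_*}\pm(\Delta_nd_j-w_{j,n})\Big\|_p\le C\delta_M|I|^{1/p}.\tag{5.4}$$

We claim that for fixed $n$ the functions $w_{1,n},\dots,w_{L,n}$ have disjoint supports. Let $j<j'$ and $\nu,\nu'\in\mathcal N_n$. Suppose that $\langle d_{j'},\varphi^M_{\nu'}\rangle\ne0$ and that $Z_\nu$ meets $Z_{\nu'}$.

By the vanishing moments of $\rho_A$, the function $\varphi^M_{\nu'}$ has a break in the interior of some $A\in\mathcal G_{j'}$. Hence $n>n(A)$, so the knots of $\mathcal F_{n(A)}$ precede both $\tau_\nu$ and $\tau_{\nu'}$. The interval $Z_\nu\cup Z_{\nu'}$ therefore meets $A$ and contains fewer than $K$ of these knots. By (∗) it lies in $U(A)$, where $d_j$ is constant. Thus $\langle d_j,\varphi_\nu^M\rangle=0$, which proves the claim.

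**Step 4: conclusion.** Write $d_\theta=\sum_j\theta_jd_j$ and $d=\sum_jd_j$, and take random sums over $1\le n\le n_*$. By Step 3, $\mathcal R_p(\sum_j\theta_jw_{j,n})$ does not depend on the signs $\theta_j$. By (5.4),
$$\mathcal R_p(\Delta_nd_\theta)\le\mathcal R_p(\Delta_nd)+C\delta_M|I|^{1/p}.$$
Inequality (1.1) gives both $\|P_{n_*}d_\theta\|_p\le\beta\mathcal R_p(\Delta_nd_\theta)$ and $\mathcal R_p(\Delta_nd)\le\beta\|d\|_p$. Together with (5.3), these yield
$$\|d_\theta\|_p\le\beta^2\|d\|_p+C(\delta_M+\varepsilon^{1/p})|I|^{1/p}.$$
Divide by $|I|^{1/p}$, let $\varepsilon\to0$ using (5.2), and then let $M\to\infty$. Every Paley–Walsh difference sequence is thus unconditional with constant $\beta^2$, so $X$ is UMD. ∎
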